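# Optimal generation of two-qubit and Bell states in lossy couplers with arbitrarily weak Kerr nonlinearity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Preparation of two-qubit optical states is analyzed in a Kerr coupler with linear coupling $\epsilon$ and damping rates $\gamma_a,\gamma_b$, driven by classical pumps of arbitrary shape. It is shown that the strong nonlinearity assumed in two-mode quantum scissors is unnecessary: one modulated pump suffices for any nonzero Kerr constants. The accuracy is limited only by $\eta=\sqrt{\gamma_a\gamma_b}/\epsilon$. The smallest infidelity of a two-qubit state with geometric entanglement $G$ is proved to lie between $G\eta/(1+3\eta)$ and $G\eta$, so it equals $\eta/2+O(\eta^2)$ for a Bell state. The largest probability of generating such a state with no photon counted is found exactly for every $\eta$. For a Bell state it is $1-\eta/\sqrt{4+\eta^2}$. These values are approached with cat states of varying amplitude, in the limit of strong and short pump pulses. The lower bound on the error holds for all evolution times, and it extends to thermal noise and phase damping.

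## 1. Introduction

Truncating a light field to its lowest Fock states is a basic way of preparing optical qubits. It can be done with linear optics and photodetection, as in the *quantum scissors* of Pegg *et al.* [1], or deterministically in a pumped Kerr cavity [2]. Miranowicz and Leoński extended the second method to two modes [3,4]. They showed that a pumped Kerr coupler stays close to the span of $|00\rangle,|01\rangle,|10\rangle,|11\rangle$ and passes near Bell states. Their scheme needs Kerr constants much larger than the coupling $\epsilon$, which must in turn be much larger than the damping rates. They also found numerically that photon loss quickly degrades the entanglement [4].

Weak nonlinearities have since proved more useful than this hierarchy suggests. A weakly nonlinear coupler can emit antibunched light, although in states close to the vacuum [5]. Lingenfelter *et al.* [6] used large displacements to obtain Fock states in one cavity with an arbitrarily weak Kerr effect. Yuan *et al.* [7] obtained fast universal control of such a cavity with a linear pump alone. For several modes, universality is known without loss [8,9], and with loss if the linear couplings can be made arbitrarily large [10]. In the opposite direction, strong thermal noise keeps linearly coupled modes separable [10,11], and fidelity limits are known for stationary states of damped qubits [12] and for controls of bounded strength [13]. To our knowledge, the best Bell-state fidelity of a coupler with given coupling and damping has not been determined.

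Here, we determine it to leading order in the damping, and we solve the heralded version of the problem exactly. Let $G(\psi)$ be one minus the largest squared Schmidt coefficient of a pure state $\psi$. This is the geometric measure of entanglement [14], and it equals $1/2$ for Bell states. Put

$$
\eta=\frac{\sqrt{\gamma_a\gamma_b}}{\epsilon},\qquad \Omega=\sqrt{1+\frac{\eta^2}{4}},\qquad \kappa=\Big(\Omega-\frac\eta2\Big)^2, \tag{1}
$$

so that $1-\kappa=\eta\sqrt\kappa$. We prove that, for zero-temperature damping, any nonzero Kerr constants and any two-qubit target, the supremum $F_{\rm opt}$ of the fidelity over all pump shapes and evolution times obeys

$$
\frac{\eta\,G}{1+3\eta}\;\le\;1-F_{\rm opt}\;\le\;(1-\kappa)\,G\;\le\;\eta\,G . \tag{2}
$$

We also prove that the optimal probability of generating the target with no photon counted in the outputs is

$$
P_{\rm opt}=\frac{1}{1-G+G/\kappa}. \tag{3}
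$$

Both statements hold with one pump and with two. The scheme is constructed in section 2, and the converse bounds are derived in sections 3 and 4.

## 2. Coupler with one pump

In a rotating frame, the coupler is described by ($\hbar=1$)

$$
\begin{aligned}
H&=H_a+H_b+H_{\rm int}+\big[\alpha(t)a^\dagger+\beta(t)b^\dagger+{\rm h.c.}\big],\\
H_c&=\Delta_c\,c^\dagger c+\tfrac12\chi_c\,c^{\dagger2}c^2\quad(c=a,b),\qquad H_{\rm int}=\epsilon\,(a^\dagger b+ab^\dagger).
\end{aligned}\tag{4}
$$

The detunings $\Delta_c$ and the Kerr constants $\chi_c\ne0$ are fixed real numbers, and the phase of $b$ is chosen so that $\epsilon>0$. The pumps are arbitrary piecewise-constant functions. In this section $\beta=0$. The state starts from $|00\rangle$ and obeys

$$
\dot\rho=-i[H,\rho]+\gamma_a\mathcal D[a]\rho+\gamma_b\mathcal D[b]\rho,\qquad \mathcal D[L]\rho=L\rho L^\dagger-\tfrac12\{L^\dagger L,\rho\}. \tag{5}
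$$

The fidelity with a target $\psi$ is $\langle\psi|\rho|\psi\rangle$.

Suppose that local oscillators subtract piecewise-constant amplitudes $z_a(t),z_b(t)$ from the leaking fields, and that the remaining photons are counted. As long as there is no count, the unnormalized state satisfies

$$
\dot\varphi=K\varphi,\qquad K=-iH-\sum_{c=a,b}\frac{\gamma_c}{2}\Big[(c-z_c)^\dagger(c-z_c)+z_cc^\dagger-z_c^*c\Big]. \tag{6}
$$

We define $P_{\rm opt}$ as the largest $P$ for which $\sqrt P\,\psi$ is, up to a phase, a limit of such no-count vectors. The right-hand side of (5) equals $K\rho+\rho K^\dagger+\sum_c\gamma_c(c-z_c)\rho(c-z_c)^\dagger$. The last term is a positive map, so

$$
\rho(t)\ge|\varphi(t)\rangle\langle\varphi(t)| \tag{7}
$$

for every choice of $z_a,z_b$. Thus $|\langle\psi|\varphi\rangle|^2$ is a lower bound on the fidelity even when nothing is measured.

We understand these equations as limits of their versions with $a,b$ restricted to the Fock levels $0,\dots,N$. The limits exist for a standard reason. Let $\Lambda=1+a^\dagger a+b^\dagger b$. The terms of $H$ and $K$ and the jump operators that fail to commute with $\Lambda$ are all linear. Hence $d\langle\Lambda^k\rangle/dt\le C_k\langle\Lambda^k\rangle$, with $C_k$ independent of $N$. The population of level $N$ therefore decreases faster than any power of $N$, and Duhamel's formula shows that the solutions form a Cauchy sequence. It also follows that $e^{tK}$ is a contraction semigroup preserving the space $\mathcal S$ of vectors with all moments of $\Lambda$ finite.

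We first show that *a single pump can perform any local unitary $U_a\otimes U_b$, with arbitrary accuracy and in an arbitrarily short time*. Fast control of one isolated mode is due to Yuan *et al.* [7], and amplification of the Kerr effect by Gaussian operations was used in [15]. We give a full proof because here the coupling is always on and mode $b$ has no pump.

Call a contraction *realizable in time $t$* if it is a strong limit of propagators of (6), up to phases, whose durations tend to $t$. Products and strong limits of realizable contractions are realizable, with the times adding or converging. Say that a generator $X$ has *cost* $w$ if $e^{sX}$ is realizable in time $ws$ for all $s\ge0$. Call a Hamiltonian $h$ *free* if $-ih$ has cost zero. Every $K$ with $\beta=0$ has cost 1.

We use two standard theorems on contraction semigroups [16]:

- If generators $X_k$ converge to a generator $X$ on a core of $X$, then $e^{sX_k}\to e^{sX}$ strongly.
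- If $X=\sum_jX_j$ on a core of $X$, then $(\prod_je^{sX_j/k})^k\to e^{sX}$ strongly.

The semigroups in steps (i)–(v) below preserve $\mathcal S$, which is therefore a core. We may thus take limits and positive combinations of generators, and the costs follow the same operations. We may also conjugate by unitaries already obtained in zero time. Let $n=a^\dagger a$.

(i) Take $\alpha=s\alpha_0$. The generator $K/s$ has cost $1/s$ and tends to $-i(\alpha_0a^\dagger+{\rm h.c.})$ as $s\to\infty$. Hence all displacements $D(\zeta)$ of mode $a$ take zero time.

(ii) Take $z_a=\zeta$ and $\alpha=(i\gamma_a/2-\Delta_a-\chi_a|\zeta|^2)\zeta$. Up to an imaginary constant,

$$
D^\dagger(\zeta)KD(\zeta)=K_0-i\chi_a\Big[2|\zeta|^2n+\big(\tfrac12\zeta^2a^{\dagger2}+\zeta a^{\dagger2}a+{\rm h.c.}\big)\Big]-i\epsilon(\zeta b^\dagger+\zeta^*b), \tag{8}
$$

where $K_0$ is $K$ with $\alpha=\beta=z_a=0$. Divide by $|\zeta|^2$ and let $|\zeta|\to\infty$. This shows that $\chi_a[2n+\frac12(e^{2i\vartheta}a^{\dagger2}+{\rm h.c.})]$ is free for every $\vartheta$. Adding the cases $\vartheta=0$ and $\pi/2$ gives $4\chi_an$. Its evolution is periodic, so both $n$ and $-n$ are free. Subtracting $2\chi_an$ then gives all squeezing operations.

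(iii) Write $a=(x+ip)/\sqrt2$. The squeezing $x\to sx$, $p\to p/s$ turns $K_0$ into $-i\chi_as^4x^4/8+O(s^2)$ on $\mathcal S$. Dividing by $s^4$ shows that $\chi_ax^4$ is free. The average of $x^4$ over phase rotations by $0,\pi/3,2\pi/3$ is $\frac32(n^2+n)+\frac34$. By periodicity again, every real quadratic polynomial in $n$ is free.

(iv) Let $h=(n-l)(n-l-1)$, whose values at the levels $j+1$ and $j$ differ by $2(j-l)$. For $J\ge2$,

$$
\frac1J\sum_{k=0}^{J-1}e^{i\pi kh/J}(\alpha_0a^\dagger+{\rm h.c.})e^{-i\pi kh/J}=\sum_{j\equiv l\ ({\rm mod}\ J)}\sqrt{j+1}\,\big(\alpha_0|j+1\rangle\langle j|+{\rm h.c.}\big). \tag{9}
$$

As $J\to\infty$, only the term $j=l$ survives. These two-level Hamiltonians generate the special unitary group on any finite number of lowest levels. The union of those groups is strongly dense among the unitaries of mode $a$, so every $U_a$ takes zero time.

(v) Average (8) over phase rotations of mode $a$ by $0,2\pi/3,4\pi/3$. This removes all terms that change $n$ by one or two, including $H_{\rm int}$. Next cancel $2\chi_a|\zeta|^2n$, which is free. What remains is the generator (6) of an uncoupled device with $\alpha=z_a=0$, an arbitrary pump $\beta=\epsilon\zeta$ and an arbitrary $z_b$. It has cost 1. Steps (i)–(iv) did not require $\epsilon\neq0$, so they now apply to mode $b$ and give every $U_b$. This proves the claim.

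Local unitaries turn the coupler into scissors by dynamical decoupling [17]. Let $\Pi=\Pi_a\otimes\Pi_b$ project on a finite-dimensional subspace of $\mathcal S$, and let $h_c=\Pi_ch_c\Pi_c$ be any Hermitian operators. We claim that on this subspace one can realize $e^{tY}$ in time $t$, where

$$
Y=-i(h_a+h_b)-\Pi\Big(iH_{\rm int}+\frac{\gamma_a}2a^\dagger a+\frac{\gamma_b}2b^\dagger b\Big)\Pi. \tag{10}
$$

To see this, set $z_b=0$ and let $R$ run over the four-element group generated by $2\Pi_a-1$ and $2\Pi_b-1$. The contraction

$$
Z(\delta)=\exp\Big[-i\delta\sum_c(h_c-\Pi_cH_c\Pi_c)\Big]\prod_RR\,e^{\delta K_0/4}R \tag{11}
$$

is realizable in time $\delta$. Since $R\Pi=\Pi$ and $\frac14\sum_RR=\Pi$, we have $\|[Z(\delta)-e^{\delta Y}]\Pi\|=o(\delta)$. A telescoping sum then gives $Z(t/k)^k\Pi\to e^{tY}\Pi$.

In particular, take $\Pi_c=|0\rangle\langle0|+|1\rangle\langle1|$, choose $h_c$ to be the truncated pump terms, and switch off the damping. Then (10) gives exactly the four-amplitude equations of [4]. They are now obtained with one pump and with no condition on $\chi_c/\epsilon$.

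From now on $\gamma_a,\gamma_b>0$. A better choice of $\Pi_c$ is then the span of the normalized even and odd cat states $|\pm\rangle\propto|r_c\rangle\pm|-r_c\rangle$, where $|r_c\rangle$ is a coherent state with $r_c>0$. They satisfy

$$
c\,|\pm\rangle=r_c\,T_c^{\pm1/2}|\mp\rangle,\qquad T_c=\tanh r_c^2. \tag{12}
$$

We balance the two modes by requiring $\gamma_ar_a^2=\gamma_br_b^2$, and we put $\tau=\sqrt{T_aT_b}$. Any $\tau\in(0,1)$ can be obtained in this way. With $\Gamma=\gamma_aa^\dagger a+\gamma_bb^\dagger b$, equation (12) gives

$$
\begin{gathered}
g\equiv\langle{--}|H_{\rm int}|{++}\rangle=\epsilon\, r_ar_b\frac{T_a+T_b}{\tau},\\
\langle{++}|\Gamma|{++}\rangle=\eta g\tau,\qquad\langle{--}|\Gamma|{--}\rangle=\eta g/\tau .
\end{gathered}\tag{13}
$$

Set $h_a=h_b=0$. Total parity is conserved, so the no-count vector keeps the form $\varphi=u|{++}\rangle-iv|{--}\rangle$. In terms of $\theta=\int g\,dt$, its amplitudes obey

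$$
\frac{du}{d\theta}=-v-\frac{\eta\tau}{2}\,u,\qquad\frac{dv}{d\theta}=u-\frac{\eta}{2\tau}\,v. \tag{14}
$$

Local unitaries prepare $(u,v)=(1,0)$ from the vacuum, and they change the cat amplitudes without changing $u$ or $v$. They can also exchange the even and odd cats, which replaces $\tau$ by $1/\tau$. Hence $\tau$ in (14) may be any positive step function that avoids the value 1. By uniform approximation, it may be any positive continuous function.

Up to a change of the time variable, (14) is the system optimized by Khaneja *et al.* [18] for coherence transfer between relaxing nuclear spins. In our variables their optimal trajectory reads

$$
\tau=\tan\Omega\theta,\qquad u=\cos\Omega\theta,\qquad v=\sqrt\kappa\,\sin\Omega\theta\qquad(0<\Omega\theta<\pi/2). \tag{15}
$$

It is checked by substitution, using $\sqrt\kappa=\Omega-\eta/2$ and $1/\sqrt\kappa=\Omega+\eta/2$.

The singular start at $\tau=0$ is avoided by first holding $\tau=1/2$ for a short time. This leads to a point of (15) with a small $\theta_0>0$, multiplied by $1-O(\theta_0)$. By linearity, the trajectory can be followed from there with the same factor. Since $g\ge2\epsilon\min(\tau,1/\tau)$, a fixed end point is reached in a time of order $\epsilon^{-1}\ln(1/\theta_0)$, whatever the Kerr constants are.

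Any two-qubit target has the Schmidt form $\psi=\sqrt{1-G}\,|e_0f_0\rangle+\sqrt G\,|e_1f_1\rangle$. A final local unitary maps $\varphi$ to $u|e_0f_0\rangle+v|e_1f_1\rangle$. As $\theta_0\to0$, two choices of the end point give

$$
\begin{aligned}
\tan^2\Omega\theta&=\frac{\kappa G}{1-G}: &\quad |\langle\psi|\varphi\rangle|^2&\to1-(1-\kappa)G,\\
\tan^2\Omega\theta&=\frac{G}{\kappa(1-G)}: & \varphi&\to(1-G+G/\kappa)^{-1/2}\,\psi .
\end{aligned}\tag{16}
$$

Together with (7), the first line proves the upper bound on the error in (2). The second line shows that the probability (3) can be approached.

## 3. Coupler with two pumps

We now allow both pumps and show that neither value in (16) can be improved. We work at a finite cutoff $N$. The bounds do not depend on $N$, so they pass to the limit.

The argument compares the action of the coupling with the loss that accompanies it. Let $\phi$ be any vector, written in complete Schmidt bases, and let $\xi$ be a reweighted copy of it:

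$$
\phi=\sum_js_j|jj\rangle,\qquad\xi=\sum_jk_js_j|jj\rangle,\qquad q_j=k_js_j^2. \tag{17}
$$

Here $s_0\ge s_1\ge\dots\ge0$, and the weights $k_j>0$ satisfy $k_i/k_j\ge\lambda$ for all $i,j$, with $0<\lambda\le1$. For an operator $X$ acting on one mode,

$$
\langle\phi|X|\xi\rangle=\sum_jq_jX_{jj},\qquad V(X)\equiv\langle\phi|X^\dagger X|\xi\rangle=\sum_{i,j}q_j|X_{ij}|^2. \tag{18}
$$

In particular, Hermitian one-mode terms do not contribute to ${\rm Im}\langle\phi|H|\xi\rangle$. This removes the pumps, the detunings and the Kerr terms.

Let $A=a-z_a$ and $B=b-z_b$, with any complex $z_a,z_b$. The Hamiltonian differs from $\epsilon(A^\dagger B+AB^\dagger)$ only by Hermitian one-mode terms, so

$$
{\rm Im}\langle\phi|H|\xi\rangle=\epsilon\sum_{i,j}s_is_j(k_j-k_i)\,{\rm Im}(A_{ji}^*B_{ij}). \tag{19}
$$

The condition on the weights gives $|k_j-k_i|\le(1-\lambda)\sqrt{k_ik_j/\lambda}$. Using the inequality between the arithmetic and geometric means in the second step, we obtain

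$$
\begin{aligned}
2\,|{\rm Im}\langle\phi|H|\xi\rangle|&\le2\epsilon\,\frac{1-\lambda}{\sqrt\lambda}\sum_{i,j}\sqrt{q_iq_j}\,|A_{ji}B_{ij}|\\
&\le\frac{1-\lambda}{\eta\sqrt\lambda}\,\big[\gamma_aV(A)+\gamma_bV(B)\big].
\end{aligned}\tag{20}
$$

Now take $\phi$ to be the no-count vector $\varphi(t)$, and consider

$$
M(\varphi)=s_0^2+\frac1\kappa\sum_{j\ge1}s_j^2=\min_e\langle\varphi|Q_e|\varphi\rangle,\qquad Q_e=|e\rangle\langle e|+\frac{1-|e\rangle\langle e|}{\kappa}, \tag{21}
$$

where $e$ runs over the unit vectors of mode $a$. This extends the return function of [18] to arbitrary Schmidt rank.

The function $M(\varphi(t))$ is locally Lipschitz. At almost every time, its derivative equals that of $\langle\varphi|Q_e|\varphi\rangle$ with the minimizing $e$ held fixed. The vector $\xi=Q_e\varphi$ has the form (17) with $\lambda=\kappa$. Since $1-\kappa=\eta\sqrt\kappa$, equations (6), (18) and (20) give

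$$
\dot M=2\,{\rm Re}\langle\varphi|K^\dagger|\xi\rangle=-2\,{\rm Im}\langle\varphi|H|\xi\rangle-\gamma_aV(A)-\gamma_bV(B)\le0. \tag{22}
$$

Initially $M=1$. Hence *every no-count vector satisfies $M\le1$*, for all pumps, local oscillators and times. By continuity, so does every limit of such vectors.

For a normalized target, $M(\sqrt P\,\psi)=P(1-G+G/\kappa)$. This completes the proof of (3). For a Bell state it gives $P_{\rm opt}=2\kappa/(1+\kappa)=1-\eta/\sqrt{4+\eta^2}$.

Furthermore, let $p_0\ge p_1\ge\dots$ be the squared Schmidt coefficients of $\psi$. The von Neumann trace inequality and the Cauchy–Schwarz inequality give

$$
|\langle\psi|\varphi\rangle|^2\le\Big(\sum_j\sqrt{p_j}\,s_j\Big)^2\le\big[p_0+\kappa(1-p_0)\big]M(\varphi)\le1-(1-\kappa)G. \tag{23}
$$

Thus the first line of (16) is the exact optimum of the no-count contribution to the fidelity.

## 4. Dissipation

Inequality (23) does not bound the full fidelity, because quantum jumps can also bring population back into the target. Dissipative state preparation relies on exactly this effect. We now bound it uniformly in time.

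We include both kinds of noise studied in [4], namely reservoirs with $\bar n_c$ thermal photons and phase damping at arbitrary rates $\gamma_c'\ge0$:

$$
\dot\rho=-i[H,\rho]+\sum_{c=a,b}\Big\{\gamma_c\mathcal D[c]+\gamma_c\bar n_c\big(\mathcal D[c]+\mathcal D[c^\dagger]\big)+\gamma_c'\,\mathcal D[c^\dagger c]\Big\}\rho . \tag{24}
$$

Put $\bar\eta=\eta\big[\sqrt{(\bar n_a+1)(\bar n_b+1)}+\sqrt{\bar n_a\bar n_b}\,\big]$. We will show that, *for all pumps, all times and all pure states $\psi$ of any Schmidt rank*,

$$
\langle\psi|\rho(t)|\psi\rangle\le1-\mu\,G(\psi),\qquad\mu=\frac{\bar\eta}{1+3\bar\eta}. \tag{25}
$$

For $\bar n_a=\bar n_b=0$, this is the remaining inequality in (2).

Since $G$ is continuous, it again suffices to work at a finite cutoff. Define

$$
m(t)=\max_{\|\phi\|=1}\big[\langle\phi|\rho(t)|\phi\rangle+\mu\,G(\phi)\big]. \tag{26}
$$

This function is locally Lipschitz, and $m(0)\le1$ because $|\langle\phi|00\rangle|^2\le1-G(\phi)$. It is therefore enough to prove $\dot m\le0$ at almost every time at which $m\ge1$. Fix such a time, with $m$ and $\rho$ differentiable, and let $\phi$ be a maximizer. Then $\dot m=\langle\phi|\dot\rho|\phi\rangle$. In the rest of this section $G=G(\phi)$ and $f=\langle\phi|\rho|\phi\rangle$, so that $1-f\le\mu G$.

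The maximum condition determines the form of $\rho\phi$. Let $\ell(\phi')$ be the largest eigenvalue of ${\rm Tr}_b|\phi'\rangle\langle\phi'|$. By homogeneity,

$$
\langle\phi'|\rho-m+\mu|\phi'\rangle\le\mu\,\ell(\phi') \tag{27}
$$

for all vectors $\phi'$, with equality at $\phi$. The eigenvalue $\ell(\phi)$ may be degenerate, as it is for Bell states. Let $\Sigma$ be the set of density matrices of mode $a$ supported on its eigenspace. By first-order perturbation theory, the one-sided derivative of $\ell$ at $\phi$ in a direction $y$ is $\max_{\sigma\in\Sigma}2\,{\rm Re}\langle y|\sigma|\phi\rangle$. Hence, for every $y$,

$$
\min_{\sigma\in\Sigma}{\rm Re}\,\langle y|\rho-m+\mu-\mu\sigma|\phi\rangle\le0 . \tag{28}
$$

Choose $y$ to be the shortest vector in the compact convex set $\{(\rho-m+\mu-\mu\sigma)\phi:\sigma\in\Sigma\}$. The left-hand side of (28) is then $\|y\|^2$, so $y=0$. Take a Schmidt basis that diagonalizes the corresponding $\sigma$, with eigenvalues $\sigma_j$. In this basis

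$$
\xi\equiv\rho\phi=\sum_jk_js_j|jj\rangle,\qquad k_j=m-\mu+\mu\sigma_j\in[m-\mu,\,m]. \tag{29}
$$

Since $m\ge1$, this is (17) with $\lambda=1-\mu$. Moreover $k_j\ge1-\mu$, so $\|X\phi\|^2\le V(X)/(1-\mu)$ for every one-mode operator $X$.

Subtracting a constant from a one-mode jump operator only adds a one-mode Hamiltonian, which does not contribute to $\dot m$ by (18). We may therefore assume that every jump operator $L$ satisfies $\langle\phi|L|\xi\rangle=0$. With $z_c=\langle\phi|c|\xi\rangle/f$, the jump operators become $A,A^\dagger,B,B^\dagger$ and two Hermitian operators.

The operator $\rho'=\rho-|\xi\rangle\langle\xi|/f$ is positive by the Cauchy–Schwarz inequality. Since $\|\xi\|\ge f$, its trace is at most $1-f\le\mu G$. Consequently,

$$
\langle\phi|\mathcal D[L]\rho|\phi\rangle=\langle\phi|L\rho'L^\dagger|\phi\rangle-V(L)\le\mu G\,\|L^\dagger\phi\|^2-V(L). \tag{30}
$$

The first term is the population returned by the jumps. It is controlled because an entangled state must contain photons beyond any coherent amplitude. Indeed, $(a-z_a)^\dagger(a-z_a)\ge1-|z_a\rangle\langle z_a|$, where $|z_a\rangle$ is a coherent state, and so $\|A\phi\|^2\ge G$. Also $[A,A^\dagger]\le1$ at any cutoff. Therefore

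$$
G\,\|A^\dagger\phi\|^2\le G\,\|A\phi\|^2+G\le2\,\|A\phi\|^2\le\frac{2V(A)}{1-\mu}. \tag{31}
$$

Let $d=(1-3\mu)/(1-\mu)>0$. By (30) and (31), the term $\mathcal D[A]$ contributes at most $-d\,V(A)$ to $\dot m$. By (30) and $\|X\phi\|^2\le V(X)/(1-\mu)$, the term $\mathcal D[A]+\mathcal D[A^\dagger]$ contributes at most $-d\,[V(A)+V(A^\dagger)]$, and the Hermitian dephasing operator contributes at most zero. The same holds for mode $b$. The total dissipative contribution is thus at most $-dW$, where

$$
\begin{aligned}
W&=\sum_{i,j}\Big\{\gamma_a\big[(\bar n_a+1)q_i+\bar n_aq_j\big]|A_{ji}|^2+\gamma_b\big[(\bar n_b+1)q_j+\bar n_bq_i\big]|B_{ij}|^2\Big\}\\
&\ge2\epsilon\bar\eta\sum_{i,j}\sqrt{q_iq_j}\,|A_{ji}B_{ij}| .
\end{aligned}\tag{32}
$$

The second line uses the inequality of the means, followed by the Cauchy–Schwarz inequality for the product of the two square brackets.

The Hamiltonian contributes $2\,{\rm Im}\langle\phi|H|\xi\rangle$. We bound it by the first line of (20) and then use (32). Since $\mu/\bar\eta=1-3\mu$, we arrive at

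$$
\dot m\le\Big[\frac{\mu}{\bar\eta\sqrt{1-\mu}}-\frac{1-3\mu}{1-\mu}\Big]W\le0 . \tag{33}
$$

This proves (25) and completes the proof of (2). The argument never used the form of the one-mode Hamiltonians. At any cutoff, the bound therefore also covers parametric pumps, tunable detunings and other local nonlinearities.

## 5. Discussion and conclusions

The construction of section 2 uses finite pumps for any fixed accuracy, but it places no limit on their strength or bandwidth, and we have not estimated the power required. The field leaves the truncated subspace during the short pulses. In a real device, the range of validity of (4) will limit how closely the optimum can be approached.

A simpler implementation may be possible when strong Kerr media and two-photon pumps are available. The cat states (12) span the zero-energy space of $\frac12\chi_c(c^{\dagger2}-r_c^2)(c^2-r_c^2)$, and linear coupling of two such oscillators is a known entangling gate [19]. Equation (15) then prescribes how the two-photon pumps should be ramped. For equal damping rates and a Bell target, the ramp ends at $\tanh r_c^2=\sqrt\kappa$, which means $r_c^2\approx2$ at $\eta=0.08$. We have not analyzed the nonadiabatic errors of this variant.

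The relation to earlier work is as follows.

(i) The scheme of [3,4] requires $\chi_c\gg\epsilon\gg\gamma_c$. Here the Kerr constants are arbitrary nonzero numbers, and the attainable Bell fidelity $(1+\kappa)/2$ exceeds the separable limit $1/2$ at every damping rate. The two damped cases in figure 8 of [4] correspond to $\eta=0.08$ and $\eta=0.2$. For them, (2) gives $0.961\le F_{\rm opt}\le0.968$ and $0.909\le F_{\rm opt}\le0.938$, respectively.

(ii) The methods of [6,7] suggest preparing one photon in mode $a$ and letting the coupler split it over the time $\pi/(4\epsilon)$. Even with perfect local operations, the first-order error of that scheme is

$$
\int_0^{\pi/(4\epsilon)}\big(\gamma_a\cos^2\epsilon t+\gamma_b\sin^2\epsilon t\big)\,dt=\frac{(\pi+2)\gamma_a+(\pi-2)\gamma_b}{8\epsilon}. \tag{34}
$$

This exceeds the optimum $\eta/2$ by the factor $\pi/2$ for equal damping rates, and by an unbounded factor for very unequal ones.

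(iii) The separability conditions of [10,11] concern whether any entanglement can arise in thermal noise. Bound (25) limits its quality for every coupling, also at zero temperature. Unlike the limits of [12,13], it covers transient states under controls of unlimited strength.

(iv) Optimization of Schmidt coefficients under fast local control was developed for closed systems in [20], and the solution of the two-variable problem (14) comes from [18]. The new steps are the reduction of the lossy coupler to (14) by balanced cat states and one pump, and the converse bounds (22) and (25) on the whole Fock space.

Two questions remain open. For the unconditional fidelity, (2) fixes the first-order term in $\eta$ but not the higher ones. With thermal noise or phase damping, we have proved the limit (25) but not its attainability.

In conclusion, two-mode truncation and Bell-state generation in a Kerr coupler need neither a strong nonlinearity nor a second pump. Under photon loss, the smallest error of any two-qubit state is $G\sqrt{\gamma_a\gamma_b}/\epsilon$ to leading order, and its optimal no-count probability is given exactly by (3).

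## References

[1] D. T. Pegg, L. S. Phillips and S. M. Barnett, Phys. Rev. Lett. **81**, 1604 (1998).

[2] W. Leoński and R. Tanaś, Phys. Rev. A **49**, R20 (1994).

[3] W. Leoński and A. Miranowicz, J. Opt. B **6**, S37 (2004).

[4] A. Miranowicz and W. Leoński, J. Phys. B **39**, 1683 (2006); arXiv:quant-ph/0603149.

[5] T. C. H. Liew and V. Savona, Phys. Rev. Lett. **104**, 183601 (2010); M. Bamba, A. Imamoğlu, I. Carusotto and C. Ciuti, Phys. Rev. A **83**, 021802(R) (2011).

[6] A. Lingenfelter, D. Roberts and A. A. Clerk, Sci. Adv. **7**, eabj1916 (2021).

[7] M. Yuan, A. Seif, A. Lingenfelter, D. I. Schuster, A. A. Clerk and L. Jiang, arXiv:2312.15783.

[8] S. Lloyd and S. L. Braunstein, Phys. Rev. Lett. **82**, 1784 (1999).

[9] N. Guseynov, Z. Holmes and A. Angrisani, arXiv:2604.19625, appendix F.

[10] G. González-García, A. V. Gorshkov, J. I. Cirac and R. Trivedi, arXiv:2502.05658.

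[11] A. Li, D. Miki and Y. Chen, arXiv:2605.26215.

[12] S. Sauer, C. Gneiting and A. Buchleitner, Phys. Rev. Lett. **111**, 030405 (2013).

[13] K. Kobayashi and N. Yamamoto, arXiv:1905.12250.

[14] T.-C. Wei and P. M. Goldbart, Phys. Rev. A **68**, 042307 (2003).

[15] R. Yanagimoto *et al.*, Phys. Rev. Lett. **124**, 240503 (2020).

[16] K.-J. Engel and R. Nagel, *One-Parameter Semigroups for Linear Evolution Equations* (Springer, New York, 2000), sections II.1, III.4 and III.5.

[17] L. Viola, E. Knill and S. Lloyd, Phys. Rev. Lett. **82**, 2417 (1999); P. Facchi, D. A. Lidar and S. Pascazio, Phys. Rev. A **69**, 032314 (2004).

[18] N. Khaneja, T. Reiss, B. Luy and S. J. Glaser, J. Magn. Reson. **162**, 311 (2003); arXiv:quant-ph/0208050.

[19] P. T. Cochrane, G. J. Milburn and W. J. Munro, Phys. Rev. A **59**, 2631 (1999); H. Goto, Phys. Rev. A **93**, 050301(R) (2016); S. Puri, S. Boutin and A. Blais, npj Quantum Inf. **3**, 18 (2017).

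[20] W. Dür, G. Vidal, J. I. Cirac, N. Linden and S. Popescu, Phys. Rev. Lett. **87**, 137901 (2001); E. Malvetti, arXiv:2401.07024.
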